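# A short construction of a Bristol model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagila proved that if $c$ is a Cohen real over $L$, then some model of ZF between $L$ and $L[c]$ is not of the form $L(x)$ and satisfies no Kinna–Wagner principle. Hayut and Shani extended this to every ground model of ZF. We give a short proof of the general theorem. The model is generated by a class of two-element sets, defined from $c$ by an explicit recursion, and is analysed by one bit-flipping argument. The proof also works for a random real.

## 1. Introduction

For a model $V$ of ZF and a set $x$ in a generic extension, $V(x)$ is the least transitive model of ZF that includes $V$ and has $x$ as an element. The Kinna–Wagner principle $\mathrm{KWP}_\gamma$ says that every set injects into $\mathcal P^\gamma(\eta)$ for some ordinal $\eta$. Here $\mathcal P^\gamma$ is the iterated power set, with unions taken at limits.

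**Theorem.** *Let $V$ be a model of ZF and let $c\in2^\omega$ be a Cohen real over $V$. There is a transitive model $M$ of ZF with $V\subseteq M\subseteq V[c]$, definable in $V[c]$ from $c$ and a predicate for $V$, such that:*

* **(a)** *$M\neq V(x)$ for every set $x$;*
* **(b)** *no set forcing over $M$ forces the axiom of choice, or even choice for countable families of pairs;*
* **(c)** *$\mathrm{KWP}_\gamma$ fails in $M$ for every ordinal $\gamma$.*

*The same holds if $V\models\mathrm{ZFC}$ and $c$ is a random real over $V$.*

### Previous results

Grigorieff [2, p. 471] asked whether a model of ZF between $V$ and a set-generic extension can fail to have the form $V(x)$. Karagila [6], developing unpublished ideas from a 2011 workshop in Bristol, constructed such a model between $L$ and $L[c]$. He also showed that it satisfies no $\mathrm{KWP}_\gamma$ and that choice cannot be forced over it. His proof uses a class-length iteration of symmetric extensions [7], together with scales obtained from GCH and weak square. See [8] for an exposition and corrections.

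Hayut and Shani [3] obtained the same conclusions for a Cohen real over any model of ZF. They use a class-length forcing iteration to build a generic tree, and prove by induction that its nodes are suitably indiscernible. A further argument realises the resulting model inside $V[c]$. These are the two constructions known to me.

Karagila and Schilhan [9] proved that an intermediate model of a set-generic extension which satisfies some $\mathrm{KWP}_\gamma$ must have the form $V(x)$.

### What is new

The main contribution is the proof. It needs no iterated forcing, scales, indiscernibility induction or preservation theorem, and there are no further generic objects to find inside $V[c]$.

We attach a two-element set to each point of $\mathrm{Ord}\times\omega$. Flipping bits of $c$ swaps the elements of these pairs, and every pattern of swaps satisfying a simple continuity condition can be realised. The ground model contains too few such patterns. But the construction is absolute, so we may look for them after collapsing the relevant ordinal, where a greedy algorithm finds them.

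The clause about pairs in (b) and the random-real case are by-products, for which I know no earlier proof. Karagila asked in [6, §7.4] whether a random real can be used. I do not claim that $M$ coincides with either of the earlier models.

Several ingredients have precedents. Swapping pairs is the idea of the second Fraenkel and second Cohen models [4], and flipping infinitely many bits of a Cohen real goes back to Feferman [1]. Building each level from the previous one goes back to Monro [10]. Identifying objects that differ only slightly, and passing limit stages with sequences that run through the earlier levels, are features of both [6] and [3]. Lemma 6 is a version of the main step of [9], proved here directly.

### Standard facts used

We work in $V[c]$ with a predicate for $V$. The axioms of ZF and the forcing theorem hold in this language. For $V=L$ the predicate is unnecessary.

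An *absolute operation* is a class function, defined in the language of set theory without parameters, that is computed in the same way in all transitive models of ZF with the same ordinals. Besides basic forcing, we use two textbook facts.

**(F1)** A transitive class $N$ is an inner model of ZF if it is closed under the Gödel operations and every subset of $N$ is included in an element of $N$ [5, Theorem 13.9].

**(F2)** There is an absolute operation $\Phi$ such that, for every set $A$,
$$V(A)=\{\Phi(A,s,v): s\in\operatorname{tc}(A)^{<\omega},\ v\in V\}.$$

Fact (F2) is the usual description of relative constructibility. The model $V(A)$ is the union of the models $L(T)$ for $T=V_\rho\cup\operatorname{tc}(\{A\})$. Each element of $L(T)$ is definable over some $L_\xi(T)$ from $T$, finitely many ordinals and finitely many elements of $T$. The argument $v$ records $V_\rho$, $\xi$, the formula, and the parameters that lie in $V$.

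Addition of bits, and of functions into $2$, is modulo 2.

## 2. Ladders

A *point* is an element of $\mathrm{Ord}\times\omega$, and *row $\alpha$* is $\{\alpha\}\times\omega$. Fix a recursive partition $\langle X_n:n<\omega\rangle$ of $\omega$ into infinite sets. Give each point $j$ a *ladder* $K_j$ of points in lower rows:
$$K_{(0,n)}=\varnothing,\qquad K_{(\alpha+1,n)}=\{\alpha\}\times X_n,\qquad K_{(\lambda,n)}=\lambda\times\{n\}\quad(\lambda\text{ a limit}).$$

Call ladders of the second kind *horizontal* and those of the third kind *vertical*. Each is well-ordered by its varying coordinate and has no last element. A *tail* of such a ladder is a nonempty final segment. By convention, the empty ladder is its own tail.

A set $C$ of points is *closed* if, for every point $j\notin C$, some tail of $K_j$ is disjoint from $C$. Finite sets are closed, and so are finite unions of closed sets.

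**Lemma 1.** *If $B$ is a tail of $K_j$, then $B\cup\{j\}$ is closed.*

*Proof.* Let $k\notin B\cup\{j\}$. The ladders of two distinct points share at most one point, unless both are vertical and lie in the same column. Outside that case, $K_k$ meets $B\cup\{j\}$ in a finite set, which some tail of $K_k$ avoids.

In the remaining case, $B\cup\{j\}=[\beta,\lambda]\times\{n\}$ and $k=(\mu,n)$, where $\mu$ is a limit ordinal with $\mu<\beta$ or $\mu>\lambda$. Again some tail of $K_k$ avoids $B\cup\{j\}$. ∎

Call a set *small* if it is a finite union of sets of the form $K_j\cup\{j\}$. Small sets belong to $L$ and are closed. Each $K_j\cup\{j\}$ meets row $\alpha$ in a subset of a single $\{\alpha\}\times X_n$. Hence **no small set includes a whole row**.

A function $g:\theta\times\omega\to2$ is *continuous* if, for every $j\in\theta\times\omega$, it takes the constant value $g(j)$ on some tail of $K_j$.

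**Lemma 2.** *Let $\theta$ be a countable ordinal, let $C\subseteq\theta\times\omega$ be closed, and let $j\in(\theta\times\omega)\setminus C$. There is a continuous $g:\theta\times\omega\to2$ that vanishes on $C$ and has $g(j)=1$.*

*Proof.* Start with the disjoint closed sets $Z_0=C$ and $Z_1=\{j\}$, and go through the points of $\theta\times\omega$ in order type $\omega$.

At the point $k$, take the least $i<2$ with $k\notin Z_{1-i}$. Since $Z_{1-i}$ is closed, some tail of $K_k$ is disjoint from it. Let $B$ be the longest such tail, and add $B\cup\{k\}$ to $Z_i$. The two sets remain disjoint, and they remain closed by Lemma 1.

After $\omega$ steps, the two sets partition $\theta\times\omega$. Let $g$ have value $i$ on $Z_i$. The step at $k$ ensures continuity at $k$. ∎

## 3. The model

For a point $j$ outside row 0 and $i<2$, let $H_j^i$ be the set of all $h:K_j\to2$ in $L$ that take the constant value $i$ on some tail. For any real $r\in2^\omega$, define by recursion on rows
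$$
a^i_{(0,n)}(r)=r(n)+i,\qquad
a^i_j(r)=\Big\{\big\langle a_k^{h(k)}(r):k\in K_j\big\rangle:h\in H_j^i\Big\}.
\tag{1}
$$
For example, $a^0_{(1,n)}(r)$ is a copy of the set of finite modifications of $r\restriction X_n$, and $a^1_{(1,n)}(r)$ is the corresponding set for the complement of $r$.

For a point $j$, an ordinal $\theta$ and a set of points $C$, put
$$
P_j(r)=\{a_j^0(r),a_j^1(r)\},\qquad
A_\theta(r)=\langle P_j(r):j\in\theta\times\omega\rangle,\qquad
b_C(r)=\langle a_k^0(r):k\in C\rangle .
$$
All these operations are absolute.

**Lemma 3.** *Let $r\in2^\omega$.*

1. *$a_j^0(r)\ne a_j^1(r)$ for every point $j$.*
2. *Let $g:\theta\times\omega\to2$ be continuous, where $\theta>0$, and put $g_0(n)=g(0,n)$. Then*
$$a_j^i(r+g_0)=a_j^{i+g(j)}(r)\qquad(j\in\theta\times\omega,\ i<2).$$
*Consequently $A_\alpha(r+g_0)=A_\alpha(r)$ for all $\alpha\le\theta$, and $b_C(r+g_0)=b_C(r)$ whenever $g$ vanishes on $C$.*

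*Proof.* Both parts are proved by induction on the row of $j$, and both are immediate in row 0.

For part 1, suppose $a_j^0(r)=a_j^1(r)$. Then the sequence $\langle a_k^0(r):k\in K_j\rangle$ belongs to $a_j^1(r)$. Every $h\in H_j^1$ takes the value 1 somewhere, so $a_k^0(r)=a_k^1(r)$ for some $k\in K_j$. This contradicts the induction hypothesis.

For part 2, first note that $g\restriction K_j\in L$. On a horizontal ladder, $g$ is constant outside a finite set. For vertical ladders, induction on $\beta<\theta$ gives $g\restriction(\beta\times\{n\})\in L$: a successor step adds one value, and a limit step adds a constant tail to a shorter restriction.

By continuity at $j$, the map $h\mapsto h+(g\restriction K_j)$ is therefore a bijection from $H_j^i$ onto $H_j^{i+g(j)}$. The induction hypothesis now gives
$$
a_j^i(r+g_0)=\Big\{\big\langle a_k^{h(k)+g(k)}(r):k\in K_j\big\rangle:h\in H_j^i\Big\}=a_j^{i+g(j)}(r).\qquad ∎
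$$

When the real is omitted from the notation, it is $c$. Define
$$M_\theta=V(A_\theta),\qquad M=\bigcup_{\theta\in\mathrm{Ord}}M_\theta .$$
The models $M_\theta$ form a uniformly definable increasing chain between $V$ and $V[c]$. By Replacement in $V[c]$,
$$
\text{for every set }Y\in V[c]\text{ there is }\theta\text{ with }Y\cap M\subseteq M_\theta .
\tag{2}
$$
Thus every subset of $M$ is included in a rank-initial segment of some $M_\theta$, and that segment is an element of $M$. Also, $M$ is transitive and closed under the Gödel operations, because every $M_\theta$ is. By (F1), **$M$ is a model of ZF**.

## 4. The symmetry argument

Small sets play the role of supports.

**Lemma 4.** *There is an absolute operation $\Psi$ such that, for every $\theta$, each element of $M_\theta$ has the form $\Psi(A_\theta,b_C,v)$ for some small $C\subseteq\theta\times\omega$ and some $v\in V$.*

*Proof.* Apart from elements of $V$, the transitive closure of $A_\theta$ contains only the following sets, for $j\in\theta\times\omega$:

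* the sets $P_j$, $a_j^0$ and $a_j^1$;
* the pairs $(j,z)$ and $\{j,z\}$, where $z$ is one of these three sets;
* the sequences $\langle a_k^{h(k)}:k\in K_j\rangle$ occurring in (1).

Each has a description in $V$, consisting of its kind, the point $j$ and possibly the function $h$. If $K_j\cup\{j\}\subseteq C\subseteq\theta\times\omega$, the set is computed from its description, $A_\theta$ and $b_C$. Indeed, for $k\in C$ we have $P_k=A_\theta(k)$ and $a_k^0=b_C(k)$, and $a_k^1$ is the other element of $P_k$.

Finite unions of small sets are small. So every $s\in\operatorname{tc}(A_\theta)^{<\omega}$ is computed, by one absolute operation, from $A_\theta$, some $b_C$ with $C\subseteq\theta\times\omega$ small, and a finite list of descriptions and elements of $V$. Compose this operation with $\Phi$ from (F2). ∎

Let $R_\alpha=\bigcup_{n<\omega}P_{(\alpha,n)}$. In $M$, this set is a countable union of pairs.

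**Proposition 5.** *Let $\alpha\ge1$. No function in $M$ maps a subset of $M_\alpha$ onto $R_\alpha$.*

*Proof.* Suppose $f$ is such a function, and fix $\theta>\alpha$ with $f\in M_\theta$. By Lemma 4, write $f=\Psi(A_\theta,b_C,v)$ with $C\subseteq\theta\times\omega$ small and $v\in V$.

Choose a point $j$ in row $\alpha$ outside $C$, and choose $y\in M_\alpha$ with $f(y)=a_j^0$. By Lemma 4 again, $y=\Psi(A_\alpha,b_D,w)$ with $D\subseteq\alpha\times\omega$ small and $w\in V$. Thus $r=c$ satisfies
$$
a_j^0(r)=\Psi\big(A_\theta(r),b_C(r),v\big)\Big(\Psi\big(A_\alpha(r),b_D(r),w\big)\Big).
\tag{3}
$$
This is an absolute statement about $r$ with parameters in $V$. Some condition $p=c\restriction m$ forces it. So (3) holds for every Cohen real $r$ over $V$ that extends $p$.

Pass to a generic extension $W$ of $V[c]$ in which $\theta$ and $\mathcal P(\omega)^V$ are countable. The set
$$C\cup D\cup(\{0\}\times m)$$
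is closed. It does not contain $j$, since $j\notin C$ and the other two sets lie below row $\alpha$. By Lemma 2, there is in $W$ a continuous $g:\theta\times\omega\to2$ that vanishes on this set and has $g(j)=1$.

In $W$, the Cohen reals over $V$ form a comeagre set, and translation by $g_0$ is a homeomorphism of $2^\omega$. So there is a real $r$ extending $p$ such that both $r$ and $r+g_0$ are Cohen over $V$. Since $g_0$ vanishes below $m$, the real $r+g_0$ also extends $p$.

Hence (3) holds for both $r$ and $r+g_0$. By Lemma 3(2), its right-hand side has the same value for these two reals. Therefore
$$a_j^0(r)=a_j^0(r+g_0)=a_j^1(r),$$
contradicting Lemma 3(1). ∎

**Proof of (a).** If $M=V(x)$, then $x\in M_\alpha$ for some $\alpha\ge1$, and so $M=M_\alpha$. The identity function on $R_\alpha$ contradicts Proposition 5. ∎

**Proof of (b).** Let $\mathbb Q\in M$ be a forcing notion, and fix $\alpha\ge1$ with $\mathbb Q\in M_\alpha$. A choice function for $\langle P_{(\alpha,n)}:n<\omega\rangle$ would make $R_\alpha$ countable. So it suffices to show that no condition forces $R_\alpha$ to be countable.

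Suppose $q$ forces that $\dot e$ maps $\omega$ onto $\check R_\alpha$. In $M$, put $f(q',n)=a$ whenever $q'\le q$ and $q'\Vdash\dot e(\check n)=\check a$. Then $f$ maps a subset of $\mathbb Q\times\omega\subseteq M_\alpha$ onto $R_\alpha$, contradicting Proposition 5. ∎

## 5. The Kinna–Wagner principles

**Lemma 6.** *For every $\alpha$ there is $\beta$ such that every $z\in M$ with $z\subseteq M_\alpha$ belongs to $M_\beta$.*

*Proof.* Let $\mathbb P\in V$ be the forcing that added $c$, and let $S=\operatorname{tc}(A_\alpha)^{<\omega}$. Fix a set $I\in V$ of $\mathbb P$-names such that every element of $S$ has a name in $I$. Put $U=\mathcal P(\mathbb P\times I)^V$. By (2), there is $\beta\ge\alpha$ such that every subset of $S\times U$ lying in $M$ lies in $M_\beta$.

Let $z\in M$ with $z\subseteq M_\alpha$. By (F2) and Replacement, there is $u\in V$ such that every element of $z$ is $\Phi(A_\alpha,s,v)$ for some $(s,v)\in S\times u$. The set
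$$E=\{(s,v)\in S\times u:\Phi(A_\alpha,s,v)\in z\}$$
belongs to $M$, and $z$ is computed from $E$ and $A_\alpha$. So it suffices to show that $E\in M_\beta$.

Take a $\mathbb P$-name $\dot E$ for $E$, and define in $V$ a function $t:u\to U$ by
$$t(v)=\{(p,\sigma)\in\mathbb P\times I:p\Vdash(\sigma,\check v)\in\dot E\}.$$
By the forcing theorem, whether $(s,v)\in E$ depends only on $s$ and $t(v)$. The set $E^*=\{(s,t(v)):(s,v)\in E\}$ is a subset of $S\times U$ lying in $M$, so it lies in $M_\beta$. Hence
$$E=\{(s,v)\in S\times u:(s,t(v))\in E^*\}\in M_\beta .\qquad ∎$$

**Proof of (c).** We show by induction on $\gamma$ that there is $\alpha\ge1$ such that
$$\mathcal P^\gamma(\eta)^M\subseteq M_\alpha\quad\text{for all ordinals }\eta .$$
For $\gamma=0$, take $\alpha=1$. The successor step is Lemma 6. At a limit, take the supremum of the least earlier witnesses.

For such an $\alpha$, there is no injection in $M$ from $R_\alpha$ into any $\mathcal P^\gamma(\eta)$, since its inverse would contradict Proposition 5. So $\mathrm{KWP}_\gamma$ fails in $M$. ∎

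This completes the proof for Cohen reals.

## 6. Random reals

Now let $V\models\mathrm{ZFC}$ and let $c$ be random over $V$. The particular forcing mattered only in Proposition 5, where we found reals $r$ and $r+g_0$ that both satisfy (3).

This time (3) is forced by a Borel set $p\subseteq2^\omega$ of positive measure, coded in $V$. Pass to $W$ as before and reinterpret $p$ there. By the Lebesgue density theorem, there is a finite binary sequence whose cylinder has more than half of its measure in $p$. Let $m$ be the length of that sequence, and choose $g$ as before using this $m$.

Translation by $g_0$ preserves measure and maps the cylinder onto itself. Hence $p\cap(p+g_0)$ has positive measure. In $W$ there are only countably many Borel codes from $V$, so almost every real is random over $V$. We can therefore choose $r$ such that $r$ and $r+g_0$ both lie in $p$ and are both random over $V$. Both satisfy (3), and the rest of the proof is unchanged. ∎
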